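\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\DX}{\mathcal D_X}
\newcommand{\Hinf}{H^\infty}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\DD}{\Delta_{\mathrm{Dir}}}
\newcommand{\DN}{\Delta_{\mathrm{Neu}}}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
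\newcommand{\ii}{\mathrm i}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Functional calculus for the Laplacian on open sets]{Functional calculus for the Laplacian on Lipschitz domains and open sets: the exact range of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A60; Secondary: 35K20, 46E35}
\keywords{Functional calculus, Laplace operator, weights, Lipschitz domains, Hardy's inequality}

\begin{abstract}
We determine the powers of the distance to the boundary for which the Dirichlet Laplacian has a bounded $\Hinf$-calculus on the associated weighted Sobolev spaces. The result holds on every open set that admits Hardy's inequality. The admissible exponents form an open interval, which depends neither on the order of the Sobolev space nor on the UMD space in which the functions take values, and the angle of the calculus is zero. We also characterise when the domain of the operator is the natural second-order space. For Lipschitz domains this answers a question of Lindemulder, Lorist, Roodenburg and Veraar: their theorem for $C^1$-domains extends to all Lipschitz domains if $p=2$, and for $p\neq2$ it does so precisely in an explicit smaller range of weights.
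\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the $\Hinf$-functional calculus of the Laplace operator on open sets $\OO\subsetneq\R^d$ with an irregular boundary. A bounded calculus yields deterministic and stochastic maximal regularity \cite{HNVW23,NVW12}. For such applications one wants it on spaces that measure many derivatives but impose no compatibility conditions on the data. The standard choice, see \cite{KK04,Lo00}, is a Sobolev space with a weight
\[
w_\gam:=\rho^\gam,\qquad \rho(x):=\dist(x,\partial\OO).
\]

Building on \cite{LV20,LLRV24}, Lindemulder, Lorist, Roodenburg and Veraar proved in \cite[Theorem 1.1]{LLRV25} that for $\mu\ge0$ the operator $\mu-\DD$ on $W^{k,p}(\OO,w_{\gam+kp})$, with domain $W^{k+2,p}_\Dir(\OO,w_{\gam+kp})$, has a bounded $\Hinf$-calculus of angle zero. They assume that $\OO$ is a bounded $C^{1,\lambda}$-domain with $\lambda\in[0,1]$ and that $\gam\in((1-\lambda)p-1,2p-1)\setminus\{p-1\}$. They ask whether a Lipschitz boundary suffices for $\gam\in(p-1,2p-1)$. In \cite[Remark 6.6]{LLRV25} they also ask whether $\mu=0$ is allowed for functions with values in a UMD space. We answer both questions for the Dirichlet Laplacian, as a consequence of results on general open sets.

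For $p\in(1,\infty)$, $k\in\N_0$, $\gam\in\R$ and a Banach space $X$, let $K^{k,p}_\gam(\OO;X)$ be the space of all $u\in W^{k,p}_{\rm loc}(\OO;X)$ with
\[
\|u\|_{K^{k,p}_\gam}:=\sum_{|\alpha|\le k}\|\partial^\alpha u\|_{L^p(\OO,w_{\gam+|\alpha|p};X)}<\infty .
\]
On a bounded Lipschitz domain this is the space $W^{k,p}(\OO,w_{\gam+kp};X)$ whenever $\gam>-1$. The geometry of $\OO$ enters only through the \emph{decay exponents}
\begin{equation}\label{eq:kappa}
\kappa_q:=\sup\Big\{\kappa\ge0:\ \sup_{r,t>0}\Big(\frac{\sqrt t}{r}\Big)^{\kappa}\big\|\one_{\{\rho\le r\}}e^{t\DD}\big\|_{\mathcal L(L^q(\OO))}<\infty\Big\},\qquad q\in[1,\infty].
\end{equation}
For bounded $\OO$, the first eigenvalue of $-\DD$ is denoted by $\lambda_1$. Our main result is the following.

\begin{theorem}[$\Hinf$-calculus on open sets]\label{thm:main}
Let $\OO\subsetneq\R^d$ be open with $\kappa_2>0$. Let $p\in(1,\infty)$, $k\in\N_0$, $\gam\in\R$ and let $X\ne\{0\}$ be a UMD space. The following are equivalent.
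\begin{enumerate}[(i)]
\item $-p\kappa_p<\gam<p\kappa_{p'}$.
\item The operators $\lambda(\lambda-\DD)^{-1}$, $\lambda>0$, are uniformly bounded on $L^p(\OO,w_\gam)$.
\item $-\DD$ has a bounded $\Hinf$-calculus of angle zero on $K^{k,p}_\gam(\OO;X)$.
\end{enumerate}
If $\OO$ is bounded, then $-\DD$ in \textup{(iii)} may be replaced by $\mu-\DD$ for any fixed $\mu>-\lambda_1$.
\end{theorem}

The condition $\kappa_2>0$ is mild. It holds whenever $\OO$ admits Hardy's inequality
\begin{equation}\label{eq:Hardy}
\|u/\rho\|_{L^2(\OO)}\le C\|\nabla u\|_{L^2(\OO)},\qquad u\in W^{1,2}_0(\OO).
\end{equation}
The next theorem identifies the domain of the operator and needs no assumption on $\OO$ at all. We write $G:=\int_0^\infty e^{t\DD}\dd t$ for the Green operator, which has a kernel with values in $[0,\infty]$.

\begin{theorem}[The domain of the Dirichlet Laplacian]\label{thm:domain}
Let $\OO\subsetneq\R^d$ be open, $p\in(1,\infty)$ and $\gam\in\R$. Then $G\colon L^p(\OO,w_\gam)\to L^p(\OO,w_{\gam-2p})$ is bounded if and only if
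\begin{equation}\label{eq:range}
2p-p\kappa_p<\gam<p\kappa_{p'}.
\end{equation}
In this case, for all $k\in\N_0$ and all UMD spaces $X$, the operator $-\DD$ has a bounded $\Hinf$-calculus of angle zero on $K^{k,p}_\gam(\OO;X)$, and
\[
D(\DD)=K^{k,p}_\gam(\OO;X)\cap K^{k+2,p}_{\gam-2p}(\OO;X).
\]
The interval \eqref{eq:range} is non-empty if and only if \eqref{eq:Hardy} holds, and then it contains $2p-2$.
\end{theorem}

On Lipschitz domains the decay exponents can be estimated sharply, which leads to the following result.

\begin{theorem}[$\Hinf$-calculus on Lipschitz domains]\label{thm:Lip}
Let $d\ge2$ and let $\OO\subseteq\R^d$ be a bounded Lipschitz domain. Let $p\in(1,\infty)$, $k\in\N_0$, $\gam\in(-1,2p-1)$, $\mu>-\lambda_1$ and let $X\neq\{0\}$ be a UMD space.
\begin{enumerate}[(i)]
\item The operator $\mu-\DD$ has a bounded $\Hinf$-calculus of angle zero on $W^{k,p}(\OO,w_{\gam+kp};X)$ if and only if $\gam<p\kappa_{p'}$. This condition is automatic if $p\ge2$, or if $\OO$ is $C^1$ or convex.
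\end{enumerate}
Consider the stronger statement
\begin{equation}\tag{S}\label{eq:S}
\begin{gathered}
\mu-\Delta\ \text{ on }\ W^{k,p}(\OO,w_{\gam+kp};X)\ \text{ with domain }\ W^{k+2,p}_\Dir(\OO,w_{\gam+kp};X)\\
\text{has a bounded $\Hinf$-calculus of angle zero.}
\end{gathered}
\end{equation}
\begin{enumerate}[(i),resume]
\item Let $\gam>p-1$. Then \eqref{eq:S} is equivalent to \eqref{eq:range}, and it holds if $\OO$ is $C^1$ or convex. It holds on \emph{every} bounded Lipschitz domain in $\R^d$ if and only if
\begin{equation}\label{eq:universal}
2p-3\le\gam\le3p-3\quad(d\ge3),\qquad\qquad \tfrac32p-2\le\gam\le\tfrac52p-2\quad(d=2).
\end{equation}
\item Let $\gam\le p-1$. Then \eqref{eq:S} holds if and only if $\Delta\colon W^{2,p}_\Dir(\OO,w_\gam;X)\to L^p(\OO,w_\gam;X)$ is surjective. This is the case if $\gam<p-1$ and $\OO$ is a $C^1$-domain whose unit normal has a concave modulus of continuity $\omega$ with
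\begin{equation}\label{eq:omega}
\int_0^1\omega(r)^p\,r^{\gam-p}\dd r<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

The range \eqref{eq:universal} contains $(p-1,2p-1)$ only for $p=2$. The question in \cite{LLRV25} about Lipschitz domains therefore has a positive answer for $p=2$ and a negative answer for every other $p$. For $\omega(r)=r^\lambda$, condition \eqref{eq:omega} reads $\gam>(1-\lambda)p-1$, so Theorem \ref{thm:Lip} contains \cite[Theorem 1.1]{LLRV25}. By (i) and (iii), the trade-off between $\lambda$ and $\gam$ in that theorem is caused by the scale of second derivatives in the Poisson problem alone. The calculus itself is bounded on every $C^1$-domain for all $\gam\in(-1,2p-1)$.

The sufficiency part of our argument does not use the boundary condition, and it also gives a result for the Neumann Laplacian.

\begin{theorem}[$\Hinf$-calculus for the Neumann Laplacian]\label{thm:Neu}
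Let $\OO$ be a bounded Lipschitz domain, $p\in(1,\infty)$, $k\in\N_0$, $\gam\in(-1,p-1)$, $\mu>0$ and let $X$ be a UMD space. Then $\mu-\DN$ has a bounded $\Hinf$-calculus of angle zero on $W^{k,p}(\OO,w_{\gam+kp};X)$.
\end{theorem}

We compare these results with earlier work.
\begin{enumerate}[(i)]
\item For $k=0$, $X=\C$ and Muckenhoupt weights, the calculus follows from Gaussian bounds, see \cite{DSY11}. Beyond this class and beyond $C^1$-domains, the closest result is due to Cioica-Licht, Lorist and Werner \cite{CLW25}. They treat smooth cones and wedges for $k=0$ and $X=\C$, by a Doob transform and refined Green function estimates. Their weights also involve the distance to the vertex, which we do not consider. Roodenburg \cite{Ro26} extends the half-space theory to spaces with compatibility conditions.
\item Under \eqref{eq:Hardy}, weighted estimates for parabolic equations were obtained by Kim \cite{Ki14} for $\gam$ near $2p-2$. Seo \cite{Se23} proved resolvent estimates and maximal $L^p$-regularity for $2p-2-(p-1)\alpha<\gam<2p-2+\alpha$, where $\alpha$ is the exponent of a superharmonic barrier. This gives all of $(p-1,2p-1)$ on convex domains, but $\alpha$ can be arbitrarily small on Lipschitz domains if $d\ge3$. These papers do not treat the $\Hinf$-calculus.
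\item For the Poisson problem on Lipschitz domains, the range \eqref{eq:universal} is the familiar one of Jerison and Kenig \cite{JK95}; see \cite{MT06} for weighted spaces and \cite{BMP26} for much rougher domains. What is new here is that the elliptic estimate always implies the bounded calculus. Likewise, for $X=\C$ the elliptic statement under \eqref{eq:omega} belongs to the theory of Maz'ya and Shaposhnikova \cite[Chapters 14 and 15]{MS09}, who also discuss the necessity of such conditions. Lower bounds for $\kappa_2$ in terms of the Hardy constant go back to Davies \cite{Da00}.
\end{enumerate}

The proof of Theorem \ref{thm:main} does not flatten the boundary. We subtract from the resolvent a parametrix built from the Laplacian on $\R^d$ and a Whitney covering, a localisation familiar from \cite{KK04,Lo00}. The parametrix carries the singular integrals and is handled by Mihlin's theorem. For the remainder it suffices to estimate the absolute value of the heat kernel between two dyadic layers $\{\rho\eqsim2^i\}$ and $\{\rho\eqsim2^j\}$. This is why neither $X$ nor $k$ affects the range. To exclude the endpoints, we show that weighted decay estimates for the heat semigroup improve themselves.

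Some questions remain open. If $\kappa_2=0$, we do not know whether (ii) implies (iii) in Theorem \ref{thm:main}. For $\gam\le p-1$, the exact criterion in Theorem \ref{thm:Lip} is analytic rather than geometric. For the Neumann Laplacian we do not identify the domain, and we do not treat the spaces $W^{k+1,p}(\OO,w_{\gam+kp})$ that are also covered by \cite[Theorem 1.2]{LLRV25}.

\subsection*{Outline}
Section \ref{sec:prelim} fixes the setting and Section \ref{sec:param} contains the parametrix. In Section \ref{sec:calc} we prove that the calculus is bounded. In Section \ref{sec:nec} we show that the ranges are exact and complete the proofs of Theorems \ref{thm:main} and \ref{thm:domain}. Section \ref{sec:Lip} is devoted to Lipschitz domains.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $\OO\subsetneq\R^d$ is open and non-empty, $p\in(1,\infty)$ and $X$ is a UMD space. We often omit $\OO$ and $X$ from function spaces, and we set $\DX:=\Cc(\OO)\otimes X$. The symbol $\|\cdot\|_q$ denotes the norm of $L^q(\OO)$ or of $\mathcal L(L^q(\OO))$. The dual of $L^p(w_\gam)$ is $L^{p'}(w_{\gam'})$ with $\gam':=-\gam/(p-1)$. By Fatou's lemma, a weighted estimate for an operator with a non-negative kernel extends from test functions to all functions. Implicit constants never depend on functions, on dyadic indices or on the spectral parameter.

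\subsection{Holomorphic functional calculus}
Let $\Sigma_\theta:=\{z\ne0:|\arg z|<\theta\}$. We follow \cite[Chapter 10]{HNVW17}, and sectorial operators are understood to be injective with dense domain and dense range. A sectorial operator $B$ of angle zero has a bounded $\Hinf$-calculus of angle zero if for all $0<\nu<\omega<\pi$ the operators
\[
\varphi(B):=\frac1{2\pi\ii}\int_{\partial\Sigma_\nu}\varphi(z)(z-B)^{-1}\dd z,\qquad\varphi\in H^1(\Sigma_\omega)\cap\Hinf(\Sigma_\omega),
\]
satisfy $\|\varphi(B)\|\le C_\omega\|\varphi\|_{\Hinf(\Sigma_\omega)}$.

We use the UMD property through reflexivity and Mihlin's theorem \cite[Sections 5.5 and 5.6]{HNVW16}. Let $m\in\Z$ and $\theta,\omega\in(0,\pi)$. On the spaces $W^{m,p}=W^{m,p}(\R^d;X)$, Mihlin's theorem gives
\begin{gather}
\|(\lambda+1-\Delta)^{-1}f\|_{W^{m+2,p}}+(1+|\lambda|)\|(\lambda+1-\Delta)^{-1}f\|_{W^{m,p}}\lesssim\|f\|_{W^{m,p}},\quad\lambda\in\Sigma_\theta\cup\{0\},\label{eq:M1}\\
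\|\varphi(1-\Delta)f\|_{W^{m,p}}\lesssim\|\varphi\|_{\Hinf(\Sigma_\omega)}\|f\|_{W^{m,p}}.\label{eq:M2}
\end{gather}

\subsection{Heat kernels}\label{subsec:heat}
In Sections \ref{sec:param} and \ref{sec:calc} we work in the following setting.

\begin{assumption}\label{ass}
Let $\mu\in\R$, with $\mu=0$ if $\OO$ is unbounded. The operator $A$ is a non-negative self-adjoint extension in $L^2(\OO)$ of $\mu-\Delta$ on $\Cc(\OO)$, and $S(t):=e^{-tA}$ has a kernel with
\[
0\le k_t(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t},\qquad t>0,\ x,y\in\OO.
\]
\end{assumption}

Then $Au=(\mu-\Delta)u$ in the sense of distributions for $u\in D(A)$. The Gaussian bound extends to complex times: for $\theta<\pi/2$ the kernel of $S(z)$ satisfies
\begin{equation}\label{eq:Gauss}
|k_z(x,y)|\le C_\theta|z|^{-d/2}e^{-c_\theta|x-y|^2/|z|},\qquad z\in\Sigma_\theta,
\end{equation}
see \cite[Theorem 3.4.8]{Da89} and \cite[Theorem 7.2]{Ou05}. Let $T(z)$ be the operator with kernel $|k_z|$. For $q\in[1,\infty]$ and Borel sets $E,F\subseteq\OO$, it follows from \eqref{eq:Gauss} and Cauchy's formula that
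\begin{equation}\label{eq:offdiag}
\|\one_ET(z)\one_F\|_q\lesssim e^{-c\dist(E,F)^2/|z|}\quad(z\in\Sigma_\theta),\qquad\|(tA)^nS(t)\|_q\lesssim_n1\quad(t>0).
\end{equation}
For $\lambda\in\C\setminus(-\infty,0]$ and $\psi:=-\frac12\arg\lambda$ we have
\begin{equation}\label{eq:Laplace}
R_\lambda:=(\lambda+A)^{-1}=e^{\ii\psi}\int_0^\infty\exp(-\lambda e^{\ii\psi}t)\,S(e^{\ii\psi}t)\dd t .
\end{equation}
We also put $R_0:=\int_0^\infty S(t)\dd t$. The \emph{realisation} of $A$ on $Y=K^{k,p}_\gam(\OO;X)$ is the operator $A_Y$ for which $(\lambda+A_Y)^{-1}=R_\lambda$ on $\DX$ for all $\lambda>0$. Saying that $A$ has a bounded $\Hinf$-calculus on $Y$ means that $A_Y$ exists and has this property.

Define $\kappa_q(A)$ by \eqref{eq:kappa} with $S(t)$ in place of $e^{t\DD}$. By the Riesz--Thorin theorem, $1/q\mapsto\kappa_q(A)$ is concave and non-negative on $[0,1]$. Hence, if it is positive for one $q$, it is positive for all $q\in(1,\infty)$. By symmetry of the kernel,
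\[
\|S(t)\one_{\{\rho\le r\}}\|_q=\|\one_{\{\rho\le r\}}S(t)\|_{q'}.
\]

The Dirichlet Laplacian is defined by its form on $W^{1,2}_0(\OO)$. Its heat kernel is dominated by that of $\R^d$, so $A=-\DD$ satisfies Assumption \ref{ass}, and $S(t)$ is a contraction on every $L^q(\OO)$. If $\OO$ is bounded, then this kernel is at most $Ce^{-\lambda_1t}$ for $t\ge1$. In that case only small $r$ and $t$ matter in \eqref{eq:kappa}. Moreover, for every $\mu>-\lambda_1$ the operator $\mu-\DD$ satisfies Assumption \ref{ass}, with $\kappa_q(\mu-\DD)=\kappa_q$.

\section{Weighted Sobolev spaces and a parametrix}\label{sec:param}

\subsection{Localisation}
For $j\in\Z$ let $\chi_j$ be the indicator function of the layer $\OO_j:=\{2^j\le\rho<2^{j+1}\}$. For a ball $B$ of radius $r$ we write
\[
|u|_{k,B}:=\sum_{|\alpha|\le k}r^{|\alpha|}\|\partial^\alpha u\|_{L^p(B;X)},\qquad[u]_{k,j}:=\sum_{|\alpha|\le k}2^{j|\alpha|}\|\chi_j\partial^\alpha u\|_{L^p(\OO;X)}.
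\]
Then
\begin{equation}\label{eq:layers}
\|u\|_{K^{k,p}_\gam}\eqsim\big\|\big(2^{j\gam/p}[u]_{k,j}\big)_{j\in\Z}\big\|_{\ell^p}.
\end{equation}

Fix Whitney balls $B_n=B(x_n,r_n)$ with $r_n=\rho(x_n)/100$ such that the balls $\frac12B_n$ cover $\OO$ and the balls $4B_n$ have bounded overlap. Choose $\zeta_n\in\Cc(B_n)$ with $\sum_n\zeta_n=1$ on $\OO$, and $\eta_n\in\Cc(3B_n)$ with $\eta_n=1$ on $2B_n$, such that $|\partial^\alpha\zeta_n|+|\partial^\alpha\eta_n|\lesssim_\alpha r_n^{-|\alpha|}$. If $3B_n$ meets $\OO_j$, then $r_n\eqsim2^j$ and $4B_n\subseteq\OO_{j-1}\cup\OO_j\cup\OO_{j+1}$. Summing $p$-th powers therefore turns estimates on Whitney balls into estimates on layers. Truncating the sum $\sum_n\zeta_nu$ and mollifying shows that $\DX$ is dense in $K^{k,p}_\gam$, and in the intersection of any two such spaces.

We need interior regularity with constants that are uniform in the spectral parameter.

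\begin{lemma}\label{lem:interior}
Let $\theta\in(0,\pi)$, $k\in\N_0$ and $M\ge0$. Let $B$ be a ball of radius $r$, let $\lambda\in\Sigma_\theta\cup\{0\}$ and let $\nu\in\R$ with $|\nu|r^2\le M$. If $v\in L^p(2B;X)$ and $g:=(\lambda+\nu-\Delta)v\in W^{k,p}(2B;X)$, then
\begin{align}
|v|_{k,B}&\lesssim|v|_{0,2B}+\frac{r^2}{1+|\lambda|r^2}\,|g|_{k,2B},\label{eq:int1}\\
|v|_{k+2,B}&\lesssim|v|_{0,2B}+r^2|g|_{k,2B},\label{eq:int2}
\end{align}
with constants depending only on $d,p,k,\theta,M$ and $X$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. With $U:=(\lambda+1-\Delta)^{-1}$ on $\R^d$ and $\eta\in\Cc(2B)$ we have
\[
\eta v=U(\eta g)+U\big((1-\nu)\eta v-[\Delta,\eta]v\big).
\]
By \eqref{eq:M1}, the first term has $W^{k,p}$-norm $\lesssim(1+|\lambda|)^{-1}|g|_{k,2B}$ and $W^{k+2,p}$-norm $\lesssim|g|_{k,2B}$. The commutator has order one. So for $m\in\N_0$, the $W^{m+1,p}$-norm of the second term is controlled by the $W^{m,p}$-norm of $v$ on a neighbourhood of the support of $\eta$. Both estimates follow by induction on $m$, using finitely many nested cut-off functions.
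\end{proof}

Summing \eqref{eq:int2} over the Whitney balls gives
\begin{equation}\label{eq:reg}
\|u\|_{K^{k+2,p}_{\gam-2p}}\lesssim\|u\|_{L^p(w_{\gam-2p})}+\|\Delta u\|_{K^{k,p}_\gam}
\end{equation}
whenever the right-hand side is finite.

\subsection{The parametrix}
Let $A$ satisfy Assumption \ref{ass} and fix $\theta\in(0,\pi)$. For $\lambda\in\Sigma_\theta$ and $f\in\DX$ put $u_n:=(\lambda+r_n^{-2}-\Delta)^{-1}(\zeta_nf)$, where the resolvent is taken on $\R^d$. Define
\[
\Pi_\lambda f:=\sum_n\eta_nu_n,\qquad C_\lambda f:=\sum_n\big([\Delta,\eta_n]u_n+(r_n^{-2}-\mu)\eta_nu_n\big).
\]
Both sums are finite and belong to $\DX$. Since $\eta_n\zeta_n=\zeta_n$, we have $(\lambda+A)\Pi_\lambda f=f-C_\lambda f$. Applying $R_\lambda$ and iterating yields
\begin{equation}\label{eq:param}
R_\lambda f=\Pi_\lambda\sum_{l=0}^{m-1}C_\lambda^lf+R_\lambda C_\lambda^mf,\qquad m\in\N_0.
\end{equation}

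\begin{lemma}\label{lem:param}
For $k\in\N_0$, $j\in\Z$, $\lambda\in\Sigma_\theta$ and $f\in\DX$,
\begin{align*}
[\Pi_\lambda f]_{k+2,j}+(1+4^j|\lambda|)[\Pi_\lambda f]_{k,j}&\lesssim4^j\sum_{|l-j|\le1}[f]_{k,l},\\
[C_\lambda f]_{k+2,j}+(1+4^j|\lambda|)[C_\lambda f]_{k,j}&\lesssim\sum_{|l-j|\le1}[f]_{k,l}.
\end{align*}
In particular, for every $\gam\in\R$ the following maps are bounded uniformly in $\lambda\in\Sigma_\theta$:
\begin{equation}\label{eq:maps}
\begin{aligned}
\Pi_\lambda&\colon K^{k,p}_\gam\to K^{k+2,p}_{\gam-2p},&\qquad\lambda\Pi_\lambda&\colon K^{k,p}_\gam\to K^{k,p}_\gam,\\
C_\lambda&\colon K^{k,p}_\gam\to K^{k+2,p}_\gam,&\lambda C_\lambda&\colon K^{k,p}_\gam\to K^{k,p}_{\gam+2p}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Rescaling \eqref{eq:M1} gives
\[
|u_n|_{k+2,4B_n}+(1+r_n^2|\lambda|)|u_n|_{k,4B_n}\lesssim r_n^2|f|_{k,B_n}.
\]
This proves the estimate for $\Pi_\lambda$. Since $|\mu|r_n^2$ is bounded, it also handles the terms $(r_n^{-2}-\mu)\eta_nu_n$ in $C_\lambda f$.

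The function $[\Delta,\eta_n]u_n$ vanishes outside $3B_n\setminus2B_n$. Cover this annulus by a bounded number of balls $B$ of radius $r_n/2$ centred in it. On each $2B$ we have $(\lambda+r_n^{-2}-\Delta)u_n=0$. Hence \eqref{eq:int1} gives, for every $m\in\N_0$,
\[
|u_n|_{m,B}\lesssim|u_n|_{0,4B_n}\lesssim\frac{r_n^2}{1+r_n^2|\lambda|}|f|_{0,B_n}.
\]
Therefore $|[\Delta,\eta_n]u_n|_{k+2,3B_n}\lesssim(1+r_n^2|\lambda|)^{-1}|f|_{0,B_n}$, and the estimate for $C_\lambda$ follows by summation. The bounds \eqref{eq:maps} follow from \eqref{eq:layers}.
\end{proof}

\section{Functional calculus for the Laplacian on open sets}\label{sec:calc}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:abstract}
Let $A$ satisfy Assumption \ref{ass}, let $k\in\N_0$ and suppose that
\[
-p\kappa_p(A)<\gam<p\kappa_{p'}(A).
\]
\begin{enumerate}[(i)]
\item The operator $A$ has a bounded $\Hinf$-calculus of angle zero on $Y:=K^{k,p}_\gam(\OO;X)$. Its realisation acts by $A_Yu=(\mu-\Delta)u$, and $(\lambda+A_Y)^{-1}$ is given by the kernel of $R_\lambda$ as an absolutely convergent integral.
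\item If moreover $\gam>2p-p\kappa_p(A)$, then $R_0\colon L^p(w_\gam)\to L^p(w_{\gam-2p})$ is bounded and $D(A_Y)=Y\cap K^{k+2,p}_{\gam-2p}(\OO;X)$.
\end{enumerate}
\end{theorem}

\subsection{Preliminary estimates}
Under the hypothesis of the theorem, $\kappa_p(A)$ and $\kappa_{p'}(A)$ are not both zero, so both are positive. Fix $\sigma\in(0,\kappa_p(A))$ and $\tilde\sigma\in(0,\kappa_{p'}(A))$, and put
\[
\tau_{ij}:=2^{-\sigma(j-i)_+-\tilde\sigma(i-j)_+},\qquad i\vee j:=\max\{i,j\}.
\]
Let $|R_\lambda|$ be the operator whose kernel is the absolute value of the kernel of $R_\lambda$.

\begin{lemma}\label{lem:block}
Let $\theta\in(0,\pi)$ and $\delta:=\frac12\min\{1,\sigma+\tilde\sigma\}$. Then for $i,j\in\Z$ and $\lambda\in\Sigma_\theta$,
\begin{equation}\label{eq:block}
\big\|\chi_i|R_\lambda|\chi_j\big\|_p\lesssim\tau_{ij}\,|\lambda|^{-1}\min\{1,4^{i\vee j}|\lambda|\}^\delta .
\end{equation}
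If $\sigma+\tilde\sigma>2$, then also
\begin{equation}\label{eq:block0}
\|\chi_iR_0\chi_j\|_p\lesssim\tau_{ij}\,4^{i\vee j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in\Sigma_{\theta/2}$, $t:=|z|$ and $L:=2^{i\vee j}$. We claim that
\begin{equation}\label{eq:blockT}
\|\chi_iT(z)\chi_j\|_p\lesssim\tau_{ij}\,(1+t/L^2)^{-(\sigma+\tilde\sigma)/2}.
\end{equation}
Put $s:=\frac14\operatorname{Re}z\eqsim t$. The semigroup law gives $T(z)\le S(s)T(z-2s)S(s)$ at the level of kernels, and $z-2s$ lies in a fixed sector of angle less than $\pi/2$. By \eqref{eq:offdiag} and the definition of the decay exponents,
\begin{equation}\label{eq:twosided}
\|\chi_iT(z)\chi_j\|_p\lesssim\min\Big\{1,\frac{2^i}{\sqrt t}\Big\}^{\beta}\min\Big\{1,\frac{2^j}{\sqrt t}\Big\}^{\tilde\beta},\qquad0\le\beta<\kappa_p(A),\quad0\le\tilde\beta<\kappa_{p'}(A).
\end{equation}
With $(\beta,\tilde\beta)=(\sigma,\tilde\sigma)$ this proves \eqref{eq:blockT} if $t\ge L^2$ or $|i-j|\le1$.

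Let $t<L^2$ and $i\le j-2$. Then $\dist(\OO_i,\OO_j)\ge L/2$. Take a weighted geometric mean of \eqref{eq:offdiag} and of \eqref{eq:twosided} with some $\beta>\sigma$ and $\tilde\beta=0$. This gives
\[
\|\chi_iT(z)\chi_j\|_p\lesssim(2^i/\sqrt t)^\sigma e^{-cL^2/t}=\tau_{ij}(L/\sqrt t)^\sigma e^{-cL^2/t}\lesssim\tau_{ij}.
\]
The case $j\le i-2$ is symmetric, and the claim follows.

In \eqref{eq:Laplace} we have $\operatorname{Re}(\lambda e^{\ii\psi})\ge|\lambda|\cos(\theta/2)$. Hence
\[
\big\|\chi_i|R_\lambda|\chi_j\big\|_p\lesssim\tau_{ij}\int_0^\infty e^{-c|\lambda|t}\min\{1,L^2/t\}^\delta\dd t,
\]
which yields \eqref{eq:block} because $\delta<1$. Integrating \eqref{eq:blockT} over $z=t>0$ gives \eqref{eq:block0}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:abstract}}

\begin{proof}
Put $a:=\gam/p$ and choose $\sigma,\tilde\sigma$ as above with $-\sigma<a<\tilde\sigma$. Then for some $\eps>0$,
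\begin{equation}\label{eq:Schur}
2^{(i-j)a}\tau_{ij}\le2^{-\eps|i-j|},\qquad i,j\in\Z.
\end{equation}
Fix $\theta\in(0,\pi)$.

\textit{Step 1: the remainder.} Let $\lambda\in\Sigma_\theta$, $s:=|\lambda|$ and $f\in\DX$. By \eqref{eq:param} we have $R_\lambda f=\Pi_\lambda f+E_\lambda f$ with $E_\lambda:=R_\lambda C_\lambda$. Put $g:=C_\lambda f$ and $v:=E_\lambda f$, so that $(\lambda+\mu-\Delta)v=g$. From \eqref{eq:int1} we get
\[
[v]_{k,i}\lesssim\sum_{|l-i|\le1}\Big([v]_{0,l}+\frac{4^i}{1+4^is}[g]_{k,l}\Big).
\]
Since $\|v\|_X\le|R_\lambda|\,\|g\|_X$ pointwise, \eqref{eq:block} gives
\[
[v]_{0,l}\lesssim\sum_j\tau_{lj}\,s^{-1}\min\{1,4^{l\vee j}s\}^\delta\,[g]_{0,j}.
\]
We now use $4^i(1+4^is)^{-1}\le s^{-1}\min\{1,4^is\}^\delta$ and estimate $g$ by Lemma \ref{lem:param}. Shifting an index by one changes the coefficients by a bounded factor, so
\begin{equation}\label{eq:rem}
[E_\lambda f]_{k,i}\lesssim\sum_j\tau_{ij}\,\frac{m_{ij}(s)}{s}\,[f]_{k,j},\qquad m_{ij}(s):=\frac{\min\{1,4^{i\vee j}s\}^\delta}{1+4^js}.
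\end{equation}
Splitting at $s=4^{-(i\vee j)}$ and $s=4^{-j}$ shows that
\begin{equation}\label{eq:mij}
m_{ij}(s)\le1,\qquad\int_0^\infty m_{ij}(s)\frac{\mathrm ds}{s}\lesssim1+|i-j|.
\end{equation}

\textit{Step 2: sectoriality.} By \eqref{eq:block}, \eqref{eq:Schur} and Young's inequality on $\Z$, the operator $|R_\lambda|$ is bounded on $L^p(w_\gam)$. Thus $R_\lambda$ acts on $L^p(w_\gam;X)$ as an absolutely convergent integral. By density, it satisfies the resolvent identity there, as well as $(\lambda+\mu-\Delta)R_\lambda f=f$ in the sense of distributions. In particular it is injective.

By \eqref{eq:maps} and \eqref{eq:Schur}--\eqref{eq:mij}, we have $\|\lambda R_\lambda f\|_Y\lesssim\|f\|_Y$ for $f\in\DX$, hence for all $f\in Y$. So $R_\lambda=(\lambda+A_Y)^{-1}$ for a closed operator $A_Y$ on $Y$ that acts as $\mu-\Delta$. Its domain contains $\DX$, so it is dense.

By \eqref{eq:block}, \eqref{eq:Schur} and dominated convergence, $\lambda R_\lambda u\to0$ in $L^p(w_\gam;X)$ as $\lambda\downarrow0$, for every $u\in Y$. Hence $A_Y$ is injective. As $Y$ is reflexive, $A_Y$ has dense range \cite[Proposition 10.1.9]{HNVW17}. Since $\theta$ is arbitrary, $A_Y$ is sectorial of angle zero.

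\textit{Step 3: the calculus.} Let $0<\nu<\omega<\pi$, take $\theta>\pi-\nu$ and let $\varphi\in H^1(\Sigma_\omega)\cap\Hinf(\Sigma_\omega)$. Since $(z-A_Y)^{-1}=-R_{-z}$, we have for $f\in\DX$
\[
\varphi(A_Y)f=\sum_n\eta_n\,\varphi(r_n^{-2}-\Delta)(\zeta_nf)-\frac1{2\pi\ii}\int_{\partial\Sigma_\nu}\varphi(z)E_{-z}f\dd z=:F_1-F_2.
\]
Rescaling \eqref{eq:M2}, which replaces $\varphi$ by a dilate with the same norm, gives
\[
|\eta_n\varphi(r_n^{-2}-\Delta)(\zeta_nf)|_{k,3B_n}\lesssim\|\varphi\|_\infty|f|_{k,B_n}.
\]
Therefore $\|F_1\|_Y\lesssim\|\varphi\|_\infty\|f\|_Y$. By \eqref{eq:Schur}--\eqref{eq:mij},
\[
2^{ia}[F_2]_{k,i}\lesssim\|\varphi\|_\infty\sum_j(1+|i-j|)2^{-\eps|i-j|}\,2^{ja}[f]_{k,j}.
\]
Young's inequality and \eqref{eq:layers} give $\|F_2\|_Y\lesssim\|\varphi\|_\infty\|f\|_Y$. This proves (i).

\textit{Step 4: the domain.} Under the hypothesis of (ii) we can arrange that $2-\sigma<a<\tilde\sigma$. Then $\sigma+\tilde\sigma>2$, and \eqref{eq:block0} gives
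\[
2^{i(a-2)}\|\chi_iR_0\chi_j\|_p\,2^{-ja}\lesssim2^{-(a+\sigma-2)(j-i)_+-(\tilde\sigma-a)(i-j)_+}.
\]
Hence $R_0\colon L^p(w_\gam)\to L^p(w_{\gam-2p})$ is bounded. Let $u=R_1f$ with $f\in Y$. Since $0\le R_1\le R_0$, we have $u\in L^p(w_{\gam-2p};X)$. Moreover $\Delta u=(1+\mu)u-f\in Y$, so $u\in K^{k+2,p}_{\gam-2p}$ by \eqref{eq:reg}. Conversely, $\DX$ is dense in $Y\cap K^{k+2,p}_{\gam-2p}$ and $\mu-\Delta$ maps this space continuously into $Y$. As $A_Y$ is closed, this space is contained in $D(A_Y)$.
\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{thm:abstract} is invariant under $(p,\gam)\mapsto(p',\gam')$. By duality, the calculus is therefore also bounded on $K^{-k,p}_\gam(\OO;X):=(K^{k,p'}_{\gam'}(\OO;X'))'$, and hence on all complex interpolation spaces of this scale. For $X=\C$ these are the spaces $H^s_{p,\gam+d}(\OO)$, $s\in\R$, of \cite{Lo00}.
\end{remark}

\section{Necessity of the conditions on the weight}\label{sec:nec}

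In this section $A=-\DD$, and all functions are scalar-valued unless stated otherwise.

\subsection{Self-improvement of boundary decay}
The next lemma is the reason why the ranges are open. In its proof we write $S(t)f$ approximately as $S(t)$ applied to an average of $N$ functions that live at different distances from the boundary. This gains a factor $N^{-1/q'}$.

\begin{lemma}\label{lem:improve}
Let $q\in(1,\infty)$ and $a>0$, and suppose that
\begin{equation}\label{eq:H}
\|S(t)f\|_q\le Ct^{-a/2}\|\rho^af\|_q,\qquad t>0,\ f\in L^q(\OO).
\end{equation}
Then $a<\kappa_{q'}$.
\end{lemma}

\begin{proof}
Let $N\ge1$ be an integer, to be chosen later, and put $b:=a+1/N$. Fix $r,T>0$ and $f\in L^q(\OO)$ vanishing outside $\{\rho\le r\}$. Set
\[
\Lambda:=\sup_{0<t\le T}t^{b/2}\|S(t)f\|_q<\infty .
\]
No implicit constant in this proof depends on $N$, $r$, $T$ or $f$.

\textit{Step 1: concentration.} We claim that
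\begin{equation}\label{eq:conc}
\big\|(1+\rho/\sqrt t)^{a+1}S(t)f\big\|_q\lesssim t^{-b/2}\Lambda,\qquad r^2\le t\le T.
\end{equation}
Let $L\ge4$. For $m\in\N_0$ put $s_m:=2^{-m}t$ and
\[
E_m:=\big\{\rho>\tfrac L2\big(1+(\tfrac34)^m\big)\sqrt t\big\}.
\]
Then $\dist(E_m,\OO\setminus E_{m+1})\ge\frac L8(\frac34)^m\sqrt t$. Write $S(s_m)f=S(s_{m+1})S(s_{m+1})f$ and split the inner function along $E_{m+1}$. Contractivity and \eqref{eq:offdiag} give
\[
\|\one_{E_m}S(s_m)f\|_q\le\|\one_{E_{m+1}}S(s_{m+1})f\|_q+Ce^{-cL^2(9/8)^m}s_{m+1}^{-b/2}\Lambda.
\]
Since $E_m\subseteq\{\rho>2r\}$, where $f$ vanishes, $\|\one_{E_m}S(s_m)f\|_q\to0$ as $m\to\infty$. Summing over $m$ and using $b\le a+1$, we obtain
\[
\|\one_{\{\rho>L\sqrt t\}}S(t)f\|_q\lesssim e^{-cL^2}t^{-b/2}\Lambda.
\]
Summation over $L=4,8,16,\dots$ proves \eqref{eq:conc}.

\textit{Step 2: averaging over scales.} Let $4^Nr^2\le t\le T$, put $t_m:=4^{-m}t$ and let $g:=\sum_{m=1}^NS(t_m)f$. With $h(s):=s^a(1+s)^{-a-1}$ we have
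\[
\rho^a=h(\rho/\sqrt{t_m})\cdot t_m^{a/2}(1+\rho/\sqrt{t_m})^{a+1},\qquad\sup_{s>0}\sum_{m\in\Z}h(2^ms)^{q'}<\infty.
\]
Apply H\"older's inequality pointwise to the sum defining $g$, and then use \eqref{eq:conc}. Since $t_m^{(a-b)/2}=2^{m/N}t^{(a-b)/2}\le2t^{(a-b)/2}$, this gives
\[
\|\rho^ag\|_q\lesssim\Big(\sum_{m=1}^N\big(t_m^{(a-b)/2}\Lambda\big)^q\Big)^{1/q}\lesssim N^{1/q}t^{(a-b)/2}\Lambda.
\]
By \eqref{eq:H}, $\|S(t)g\|_q\lesssim N^{1/q}t^{-b/2}\Lambda$. On the other hand, \eqref{eq:offdiag} yields
\[
\|S(t+t_m)f-S(t)f\|_q\lesssim4^{-m}\|S(t/2)f\|_q\lesssim4^{-m}t^{-b/2}\Lambda.
\]
Hence $\|S(t)g-NS(t)f\|_q\lesssim t^{-b/2}\Lambda$, and we conclude that
\[
t^{b/2}\|S(t)f\|_q\le CN^{-1/q'}\Lambda,\qquad4^Nr^2\le t\le T.
\]

\textit{Step 3: conclusion.} Fix $N$ with $CN^{-1/q'}\le\frac12$. For $t\le4^Nr^2$, contractivity gives $t^{b/2}\|S(t)f\|_q\le(2^Nr)^b\|f\|_q$. Therefore $\Lambda\le\max\{(2^Nr)^b\|f\|_q,\Lambda/2\}$, that is, $\Lambda\le(2^Nr)^b\|f\|_q$. Letting $T\to\infty$ gives $\|S(t)\one_{\{\rho\le r\}}\|_q\le(2^Nr/\sqrt t)^b$. Thus $\kappa_{q'}\ge b>a$.
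\end{proof}

\begin{lemma}\label{lem:Hardy}
If \eqref{eq:Hardy} holds, then $\kappa_q>2/q$ for all $q\in(1,\infty)$.
\end{lemma}

\begin{proof}
Let $0\le f\in\Cc(\OO)$ and $u:=S(t)f$, which is non-negative, bounded and in $W^{1,2}_0(\OO)$. For $q\ge2$, testing with $u^{q-1}$ and using \eqref{eq:Hardy} gives
\[
\int_\OO\frac{u^q}{\rho^2}\dd x\lesssim\|\nabla u^{q/2}\|_2^2=\frac{q^2}{4(q-1)}\int_\OO(Au)u^{q-1}\dd x.
\]
For $q<2$, use $(u+\eps)^\beta-\eps^\beta$ in place of $u^\beta$ for $\beta\in\{q/2,q-1\}$ and let $\eps\downarrow0$. By Fatou's lemma on the left and dominated convergence on the right, the same inequality holds between the outer terms. By H\"older's inequality and \eqref{eq:offdiag},
\[
\|\rho^{-2/q}S(t)f\|_q\lesssim t^{-1/q}\|f\|_q.
\]
The dual of this estimate is \eqref{eq:H} in $L^{q'}(\OO)$ with $a=2/q$, so Lemma \ref{lem:improve} applies.
\end{proof}

\subsection{Consequences of resolvent bounds}

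\begin{proposition}\label{prop:nec}
Suppose that $\kappa_2>0$. Let $\lambda_0\ge0$, with $\lambda_0=0$ if $\OO$ is unbounded.
\begin{enumerate}[(i)]
\item If $\sup_{\lambda>\lambda_0}\|\lambda R_\lambda\|_{\mathcal L(L^p(w_\gam))}<\infty$, then $-p\kappa_p<\gam<p\kappa_{p'}$.
\item If $R_{\lambda_0}\colon L^p(w_\gam)\to L^p(w_{\gam-2p})$ is bounded, then \eqref{eq:range} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: proof of \textup{(i)}.} The case $\gam=0$ is clear, and $\gam<0$ reduces to $\gam>0$ by duality. So let $a:=\gam/p>0$. By Lemma \ref{lem:improve} it suffices to prove \eqref{eq:H} with $q=p$.

Fix $\eps\in(0,\kappa_p)$, an integer $n>(a+\eps)/2$, and $T>0$ with $\lambda_0T<1$. Let $f\in L^p(\OO)\cap L^p(w_\gam)$ and put $\Lambda:=\sup_{0<t\le T}t^{a/2}\|S(t)f\|_p<\infty$. For $t\le T$ let
\[
u:=(1+tA)^{-n}f=\frac1{(n-1)!}\int_0^\infty s^{n-1}e^{-s}S(st)f\dd s.
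\]
By \eqref{eq:offdiag}, $\|S(t)f\|_p=\|(1+tA)^nS(t)u\|_p\lesssim\|u\|_p$. Let $\delta>0$. The hypothesis, applied $n$ times, gives
\[
\|\one_{\{\rho>\delta\sqrt t\}}u\|_p\le(\delta\sqrt t)^{-a}\|\rho^au\|_p\lesssim(\delta\sqrt t)^{-a}\|\rho^af\|_p.
\]
Since $\eps<\kappa_p$ and the semigroup is contractive,
\[
\|\one_{\{\rho\le\delta\sqrt t\}}S(st)f\|_p\lesssim\delta^\eps s^{-\eps/2}\|S(st/2)f\|_p\le\delta^\eps s^{-\eps/2}\big(t\min\{1,s/2\}\big)^{-a/2}\Lambda.
\]
The right-hand side is integrable against $s^{n-1}e^{-s}\dd s$ by the choice of $n$. Altogether,
\[
\Lambda\le C\delta^{-a}\|\rho^af\|_p+C\delta^\eps\Lambda,
\]
with $C$ independent of $T$, $\delta$ and $f$. Taking $\delta$ small proves \eqref{eq:H} for $t\le T$. If $\lambda_0=0$, let $T\to\infty$. Otherwise $\OO$ is bounded, and the case $t>T$ follows from the exponential decay of the semigroup.

\textit{Step 2: proof of \textup{(ii)}.} For $\lambda>\lambda_0$ we have $0\le R_\lambda\le R_{\lambda_0}$, and \eqref{eq:param} gives
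\[
\lambda R_\lambda=\lambda\Pi_\lambda+R_\lambda(\lambda C_\lambda).
\]
By \eqref{eq:maps}, $\lambda C_\lambda$ maps $L^p(w_{\gam-2p})$ into $L^p(w_\gam)$ uniformly. Hence $\lambda R_\lambda$ is uniformly bounded on $L^p(w_{\gam-2p})$, and (i) gives $\gam-2p>-p\kappa_p$. By duality, $R_{\lambda_0}$ maps $L^{p'}(w_{\gam'+2p'})$ into $L^{p'}(w_{\gam'})$. The same argument gives $\gam'>-p'\kappa_{p'}$, that is, $\gam<p\kappa_{p'}$.
\end{proof}

\subsection{The proofs of Theorems \ref{thm:main} and \ref{thm:domain}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:abstract} and Section \ref{subsec:heat} show that (i) implies (iii), also with the shift $\mu$. The special case $k=0$, $X=\C$, $\mu=0$ shows that (i) implies (ii). Proposition \ref{prop:nec}(i) shows that (ii) implies (i).

Assume (iii), possibly with a shift $\mu$, and put $\lambda_0:=2|\mu|$. Then $\lambda R_\lambda$ is uniformly bounded for $\lambda>\lambda_0$ on $K^{k,p}_\gam(\OO;X)$, hence on $K^{k,p}_\gam(\OO)$. By \eqref{eq:maps}, $C_\lambda^k$ maps $L^p(w_\gam)$ into $K^{k,p}_\gam$ uniformly. Thus \eqref{eq:param} with $m=k$ shows that $\lambda R_\lambda$ is uniformly bounded on $L^p(w_\gam)$ for $\lambda>\lambda_0$. Now (i) follows from Proposition \ref{prop:nec}(i).
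\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
If \eqref{eq:range} holds, then Theorem \ref{thm:abstract} gives the boundedness of $G=R_0$, the calculus and the domain.

Conversely, suppose that $G\colon L^p(w_\gam)\to L^p(w_{\gam-2p})$ is bounded. Then $\rho^{-1}G\rho^{-1}$ is bounded on $L^p(w_{\gam-p})$. Its kernel is symmetric, so it is also bounded on the dual space, and hence on $L^2(\OO)$ by Stein--Weiss interpolation. For $f\in\Cc(\OO)$ and $\lambda>0$ we obtain
\[
\|(\lambda+A)^{-1/2}(f/\rho)\|_2^2=\langle\rho^{-1}R_\lambda\rho^{-1}f,f\rangle\lesssim\|f\|_2^2.
\]
Thus $|\langle u/\rho,f\rangle|\lesssim\|(\lambda+A)^{1/2}u\|_2\|f\|_2$ for $u\in W^{1,2}_0(\OO)$, and letting $\lambda\downarrow0$ gives \eqref{eq:Hardy}. Hence $\kappa_2>0$ by Lemma \ref{lem:Hardy}, and \eqref{eq:range} follows from Proposition \ref{prop:nec}(ii).

This also shows that \eqref{eq:Hardy} holds if the interval \eqref{eq:range} is non-empty. Finally, under \eqref{eq:Hardy}, Lemma \ref{lem:Hardy} gives $2p-p\kappa_p<2p-2<p\kappa_{p'}$.
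\end{proof}

\section{Functional calculus for the Laplacian on Lipschitz domains}\label{sec:Lip}

From now on $\OO$ is a bounded Lipschitz domain. We recall the weighted Hardy inequalities, see \cite[Section 8]{Ku85}. They follow from the one-dimensional ones along vertical lines in local graph coordinates, so they hold for $X$-valued functions.
\begin{itemize}
\item If $\beta>p-1$, then $W^{1,p}(w_\beta)\hookrightarrow L^p(w_{\beta-p})$.
\item If $-1<\beta<p-1$, then every $u\in W^{1,p}(w_\beta)$ has a trace, and this trace vanishes if and only if $u\in L^p(w_{\beta-p})$.
\end{itemize}
In particular \eqref{eq:Hardy} holds. Let $\gam\in(-1,2p-1)$. By the first inequality, $W^{k+2,p}(w_{\gam+kp})\hookrightarrow W^{2,p}(w_\gam)\hookrightarrow W^{1,p}(w_\beta)$ for some $\beta\in(-1,p-1)$. As in \cite{LLRV25}, $W^{k+2,p}_\Dir(w_{\gam+kp})$ denotes the subspace of functions with zero trace. Repeated use of the two statements gives
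\begin{equation}\label{eq:ident}
\begin{aligned}
W^{k,p}(w_{\gam+kp})&=K^{k,p}_\gam&&\text{if }\gam>-1,\\
W^{k+2,p}_\Dir(w_{\gam+kp})&=K^{k+2,p}_{\gam-2p}&&\text{if }p-1<\gam<2p-1.
\end{aligned}
\end{equation}

\subsection{A consequence of the bounded $\Hinf$-calculus}
Theorem \ref{thm:Lip} shows that the validity of \eqref{eq:S} does not depend on $\mu>-\lambda_1$. So under \eqref{eq:S} the operator $-\DD$ is invertible and has a bounded $\Hinf$-calculus of angle zero on a UMD space. By \cite[Theorems 17.3.18 and 17.2.39]{HNVW23} we obtain maximal regularity on the whole half-line.

\begin{corollary}[Maximal regularity]
In the setting of Theorem \ref{thm:Lip}, assume \eqref{eq:S}. Let $q\in(1,\infty)$ and let $v$ be a Muckenhoupt $A_q$-weight on $\R_+$. Put $Y_0:=W^{k,p}(\OO,w_{\gam+kp};X)$ and $Y_1:=W^{k+2,p}_\Dir(\OO,w_{\gam+kp};X)$. Then for every $f\in L^q(\R_+,v;Y_0)$ the problem $\partial_tu-\Delta u=f$, $u(0)=0$, has a unique solution
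\[
u\in W^{1,q}(\R_+,v;Y_0)\cap L^q(\R_+,v;Y_1),
\]
and it depends continuously on $f$.
\end{corollary}

\subsection{The decay exponents}
Let $d\ge2$. For $\vartheta\in(0,\pi/2)$, let $\Gamma_\vartheta\subseteq\R^d$ be the complement of a closed circular cone of half-aperture $\vartheta$ with vertex $0$. Let $\alpha_d(\vartheta)\in(0,1)$ be the degree of the positive homogeneous harmonic function on $\Gamma_\vartheta$ that vanishes on $\partial\Gamma_\vartheta$. It is classical that $\alpha_d(\vartheta)\to1$ as $\vartheta\to\pi/2$, that $\alpha_2(\vartheta)=\pi/(2\pi-2\vartheta)$, and that $\alpha_3(\vartheta)\to0$ as $\vartheta\to0$. Put
\[
\ell_q:=\tfrac3q\quad(d\ge3),\qquad\ell_q:=\tfrac12+\tfrac2q\quad(d=2).
\]

\begin{proposition}\label{prop:kappa}
Let $d\ge2$ and $q\in(1,\infty)$.
\begin{enumerate}[(i)]
\item If $q\le2$, or if $\OO$ is $C^1$ or convex, then $\kappa_q=1+\frac1q$.
\item If $q>2$, then $\ell_q<\kappa_q\le1+\frac1q$.
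\item For every $\eps>0$ there is a bounded Lipschitz domain in $\R^d$ with $\kappa_q\le\ell_q+\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: upper bounds.} Let $\phi>0$ be the first eigenfunction. Since $\phi=e^{\lambda_1}S(1)\phi$, we have $\|\one_{\{\rho\le r\}}\phi\|_q\lesssim r^\kappa$ for all $\kappa<\kappa_q$. Choose $\zeta\in\Cc(\OO)$ with $0\le\zeta\le1$, $\zeta=1$ on $\{\rho\ge r\}$ and $|\Delta\zeta|\lesssim r^{-2}$. As $|\{\rho\le r\}|\lesssim r$, we get for small $r$
\[
1\lesssim\lambda_1\int_\OO\zeta\phi\dd x=-\int_\OO\phi\Delta\zeta\dd x\lesssim r^{-2+1/q'+\kappa}.
\]
Hence $\kappa_q\le1+1/q$.

For (iii), put $m:=\min\{d,3\}$ and take $\OO:=\{y\in\Gamma_\vartheta\subseteq\R^m:|y|<1\}\times(0,1)^{d-m}$. By separation of variables, the dependence of $\phi$ on $y$ near $y=0$ is comparable to a fixed homogeneous function of degree $\alpha_m(\vartheta)$. Since $\rho\le|y|$, it follows that $\|\one_{\{\rho\le r\}}\phi\|_q\gtrsim r^{\alpha_m(\vartheta)+m/q}$ for small $r$. Thus $\kappa_q\le\alpha_m(\vartheta)+m/q$, which tends to $\ell_q$ as $\vartheta\to0$.

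\textit{Step 2: $\kappa_2\ge3/2$.} We use the difference quotient method of Savar\'e \cite{Sa98}. Glue the inward vertical directions of the local graph representations by a partition of unity. This gives $\xi\in\Cc(\R^d;\R^d)$ and $c>0$ such that, for small $s>0$, the map $F_s:=\mathrm{id}+s\xi$ is a diffeomorphism of $\R^d$ with $F_s(\OO)\subseteq\{x\in\OO:\rho(x)>cs\}$.

Let $u\in D(A)$ be real-valued and extended by zero, and put $u_s:=u\circ F_s^{-1}$. Then $u_s\in W^{1,2}_0(\OO)$ vanishes on $\{\rho\le cs\}$, and
\[
\|\nabla u_s\|_2^2\le(1+Cs)\|\nabla u\|_2^2,\qquad\|u_s-u\|_2\le Cs\|\nabla u\|_2.
\]
Since $\|\nabla u\|_2\lesssim\|Au\|_2$, it follows that
\[
\|\nabla(u_s-u)\|_2^2=\|\nabla u_s\|_2^2-\|\nabla u\|_2^2-2\langle Au,u_s-u\rangle\lesssim s\|Au\|_2\|\nabla u\|_2.
\]
By \eqref{eq:Hardy},
\[
\|\one_{\{\rho\le cs\}}u\|_2\le cs\|(u-u_s)/\rho\|_2\lesssim s^{3/2}\|Au\|_2^{1/2}\|\nabla u\|_2^{1/2}.
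\]
For $u=S(t)f$ the right-hand side is $\lesssim(s/\sqrt t)^{3/2}\|f\|_2$.

\textit{Step 3: a lower bound for $\kappa_\infty$.} There are $\vartheta_0\in(0,\pi/2)$ and $r_0>0$ such that every $x_0\in\partial\OO$ is the vertex of a circular cone of half-aperture $\vartheta_0$ that does not meet $\OO\cap B(x_0,r_0)$. Let $\vartheta<\vartheta_0$ and $\alpha:=\alpha_d(\vartheta)$. The harmonic function of the coaxial cone of half-aperture $\vartheta$ can be normalised to a function $h$ with
\[
|x-x_0|^\alpha\le h(x)\le C|x-x_0|^\alpha\qquad\text{on }\OO\cap B(x_0,r_0).
\]
Let $t\le r_0^2$ and $v:=(1+tA)^{-1}\one$. Then $v\in C(\overline\OO)$ vanishes on $\partial\OO$, and $0\le v\le1$ and $-\Delta v\le1/t$. On $\OO\cap B(x_0,\sqrt t)$ the function
\[
V(x):=2t^{-\alpha/2}h(x)-\frac{|x-x_0|^2}{2dt}
\]
satisfies $-\Delta V=1/t$ and $V\ge(|x-x_0|/\sqrt t)^\alpha$. By the maximum principle $v\le V$ there. Choosing $x_0$ closest to $x$ gives $v(x)\lesssim(\rho(x)/\sqrt t)^\alpha$ on $\OO$. Since $s\mapsto S(s)\one$ decreases, $v\ge(1-e^{-1})S(t)\one$. Hence $\kappa_\infty\ge\alpha$.

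\textit{Step 4: interpolation.} We use the concavity of $1/q\mapsto\kappa_q$. By Lemma \ref{lem:Hardy}, $\liminf_{q\downarrow1}\kappa_q\ge2$. Together with Step 2 this gives $\kappa_q\ge1+1/q$ for $q\le2$. For $q>2$, Steps 2 and 3 give
\begin{equation}\label{eq:kappalower}
\kappa_q\ge\tfrac3q+\alpha\big(1-\tfrac2q\big).
\end{equation}
This exceeds $\ell_q$, because $\alpha>0$, and $\alpha>\frac12$ if $d=2$. If $\OO$ is $C^1$ or convex, then $\vartheta_0$ can be taken arbitrarily close to $\pi/2$, and the right-hand side of \eqref{eq:kappalower} tends to $1+1/q$.
\end{proof}

\begin{remark}
By \eqref{eq:kappalower}, any given $\gam\in(p-1,2p-1)$ satisfies \eqref{eq:range} once the local Lipschitz constants of $\partial\OO$ are small enough. This was anticipated in \cite[Section 1]{LLRV25}.
\end{remark}

\subsection{The proofs of Theorems \ref{thm:Lip} and \ref{thm:Neu}}

\begin{proof}[Proof of Theorem \ref{thm:Lip}]
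Here $R_\lambda=(\lambda-\DD)^{-1}$. Put $\gam_0:=2p-2$. This exponent lies in $(p-1,2p-1)$ and satisfies \eqref{eq:range}.

\textit{Step 1: proof of \textup{(i)}.} By Lemma \ref{lem:Hardy} we have $-p\kappa_p<-2<\gam$. The equivalence therefore follows from Theorem \ref{thm:main} and \eqref{eq:ident}. In the listed cases, $p\kappa_{p'}=2p-1$ by Proposition \ref{prop:kappa}(i).

\textit{Step 2: proof of \textup{(ii)}.} If \eqref{eq:range} holds, then \eqref{eq:S} follows from Theorem \ref{thm:abstract} and \eqref{eq:ident}. Conversely, assume \eqref{eq:S}. Then $\nu-\Delta\colon K^{k+2,p}_{\gam-2p}\to K^{k,p}_\gam$ is an isomorphism for some $\nu>0$. The same is true for $\gam_0$ in place of $\gam$, with inverse $R_\nu$. One of the two spaces $K^{k+2,p}_{\gam-2p}$ and $K^{k+2,p}_{\gam_0-2p}$ contains the other, and $\nu-\Delta$ is injective on the larger one. So the two inverses agree on $\DX$, and
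\[
\|R_\nu f\|_{L^p(w_{\gam-2p})}\lesssim\|f\|_{K^{k,p}_\gam},\qquad f\in\Cc(\OO).
\]
By \eqref{eq:param} with $m=k$ and \eqref{eq:maps}, the norm on the right can be replaced by that of $L^p(w_\gam)$. Proposition \ref{prop:nec}(ii) now gives \eqref{eq:range}.

By Proposition \ref{prop:kappa}(i), the interval \eqref{eq:range} equals $(p-1,2p-1)$ if $\OO$ is $C^1$ or convex. Next, \eqref{eq:universal} says that $2p-p\ell_p\le\gam\le p\ell_{p'}$. For $\gam\in(p-1,2p-1)$ this implies \eqref{eq:range} on every bounded Lipschitz domain, by Proposition \ref{prop:kappa}(i) and (ii). If \eqref{eq:universal} fails, then Proposition \ref{prop:kappa}(iii) provides a domain on which \eqref{eq:range} fails.

\textit{Step 3: the equivalence in \textup{(iii)}.} Let $\gam\le p-1$, so that $\gam<\gam_0<p\kappa_{p'}$. Let $D_k$ be the domain of the realisation of $-\DD$ on $K^{k,p}_\gam(\OO;X)$. Theorem \ref{thm:abstract}, applied with a negative shift, shows that this realisation and the one on $L^p(w_{\gam_0};X)$ are both invertible with inverse $G$. The latter has domain $W^{2,p}_\Dir(w_{\gam_0})$. Hence
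\[
D_k=\{u\in W^{2,p}_\Dir(w_{\gam_0}):\Delta u\in K^{k,p}_\gam\}\supseteq W^{k+2,p}_\Dir(w_{\gam+kp}).
\]
Since $\nu-\Delta\colon D_k\to K^{k,p}_\gam$ is bijective for all $\nu\ge0$, statement \eqref{eq:S} holds if and only if this inclusion is an equality. For the same reason, the surjectivity in (iii) is equivalent to equality for $k=0$. It remains to show that equality does not depend on $k$.

Suppose that it holds for $k=0$, and let $u\in D_k\subseteq D_0=W^{2,p}_\Dir(w_\gam)$. By Poincar\'e's inequality there is an affine function $P_n$ with $|u-P_n|_{0,2B_n}\lesssim r_n^2|\nabla^2u|_{0,2B_n}$. Applying \eqref{eq:int2} to $u-P_n$ gives
\[
|\nabla^2u|_{k,B_n}\lesssim|\nabla^2u|_{0,2B_n}+|\Delta u|_{k,2B_n}.
\]
Hence $\nabla^2u\in K^{k,p}_\gam$, and $u\in W^{k+2,p}_\Dir(w_{\gam+kp})$.

Conversely, suppose that equality holds for some $k$. By \eqref{eq:maps} and density, \eqref{eq:param} is valid for all $f\in L^p(w_\gam;X)$. With $m=k$ and $\lambda=1$ it shows that $D_0\subseteq K^{2,p}_{\gam-2p}+D_k\subseteq W^{2,p}_\Dir(w_\gam)$.

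\textit{Step 4: a perturbation of the half-space.} Let $\gam<p-1$ and assume \eqref{eq:omega}. We prove the surjectivity by the usual flattening argument, cf.\ \cite[Chapter 15]{MS09} and \cite[Section 5]{LLRV25}. Place a boundary point at the origin, so that near it $\OO=\{x_1>h(\tilde x)\}$ with $h(0)=0$ and $\nabla h(0)=0$. Multiply $h$ by a smooth cut-off function at a small scale $\delta$. Since $\omega$ is concave, the new function, again denoted by $h$, satisfies
\[
\|\nabla h\|_\infty\lesssim\omega(\delta),\qquad|\nabla h(\tilde x)-\nabla h(\tilde y)|\lesssim\omega_\delta(|\tilde x-\tilde y|),\qquad\omega_\delta(r):=\omega(\min\{r,\delta\}).
\]
Let $\psi$ be a standard mollifier on $\R^{d-1}$. For $y\in\R^d_+$ define
\[
H(y):=\int_{\R^{d-1}}h(\tilde y-y_1z)\psi(z)\dd z,\qquad\Psi(y):=(y_1+H(y),\tilde y).
\]
Then $|\nabla H|\lesssim\omega(\delta)$. The second derivatives of $H$ are $y_1^{-1}$ times convolutions of $\nabla h$ with kernels of mean zero at scale $y_1$, so $|\nabla^2H(y)|\lesssim\omega_\delta(y_1)/y_1$. For small $\delta$, the map $\Psi$ is a bi-Lipschitz diffeomorphism from $\R^d_+$ onto $\{x_1>h(\tilde x)\}$, and $\rho(\Psi(y))\eqsim y_1$ near the origin. By the chain rule, $\Psi$ transforms $\Delta$ into $\Delta+Q$, where
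\[
\|Qv(y)\|_X\lesssim\omega(\delta)\|\nabla^2v(y)\|+\frac{\omega_\delta(y_1)}{y_1}\|\nabla v(y)\|.
\]

We claim that the norm of $Q\colon W^{2,p}_\Dir(\R^d_+,w_\beta)\to L^p(\R^d_+,w_\beta)$ tends to zero as $\delta\downarrow0$, for both $\beta=\gam$ and $\beta=\gam+p$. For $\beta=\gam+p>p-1$ this follows from Hardy's inequality. For $\beta=\gam\in(-1,p-1)$, the one-dimensional Sobolev embedding gives
\[
\sup_{0<y_1\le1}\|\nabla v(y_1,\cdot)\|_{L^p(\R^{d-1})}\lesssim\|v\|_{W^{2,p}(w_\gam)}.
\]
Treating $y_1\le1$ and $y_1>1$ separately, we find
\begin{equation}\label{eq:mult}
\Big\|\frac{\omega_\delta(y_1)}{y_1}\nabla v\Big\|_{L^p(w_\gam)}\lesssim\Big(\omega(\delta)^p+\int_0^1\omega_\delta(r)^pr^{\gam-p}\dd r\Big)^{1/p}\|v\|_{W^{2,p}(w_\gam)}.
\end{equation}
The factor on the right tends to zero by \eqref{eq:omega} and dominated convergence. This proves the claim.

For both values of $\beta$, the operator $1-\Delta\colon W^{2,p}_\Dir(\R^d_+,w_\beta;X)\to L^p(\R^d_+,w_\beta;X)$ is an isomorphism, see \cite{LV20} or \cite[Theorem 1.1]{LLRV24}. The two inverses are given by the same reflected kernel. By a Neumann series, for small $\delta$ the operator $1-\Delta-Q$ is also an isomorphism for both $\beta$, and its inverses agree on the intersection of the two Lebesgue spaces.

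\textit{Step 5: conclusion of \textup{(iii)}.} Let $f\in L^p(w_\gam;X)$ and $u:=Gf$. As $\OO$ is $C^1$, the exponent $\gam+p$ satisfies \eqref{eq:range}. Hence $u\in K^{2,p}_{\gam-p}$, and in particular $u,\nabla u\in L^p(w_\gam)$. Let $\eta$ be a smooth cut-off function supported close to the origin, and put $v:=(\eta u)\circ\Psi$. Then $v\in W^{2,p}_\Dir(\R^d_+,w_{\gam+p})$. The function $(1-\Delta-Q)v$ has bounded support and lies in $L^p(\R^d_+,w_\gam)$. By Step 4, $v\in W^{2,p}(\R^d_+,w_\gam)$. The chain rule and \eqref{eq:mult} now give $\nabla^2(\eta u)\in L^p(w_\gam)$. Covering $\partial\OO$ by finitely many such neighbourhoods shows that $u\in W^{2,p}_\Dir(\OO,w_\gam;X)$. Since $-\Delta u=f$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Neu}]
A bounded Lipschitz domain has the Sobolev extension property. By \cite[Theorem 3.2.9]{Da89}, the Neumann heat kernel is therefore non-negative and at most $C\max\{1,t^{-d/2}\}e^{-c|x-y|^2/t}$. Hence $A=\mu-\DN$ satisfies Assumption \ref{ass} for $\mu>0$. Since $|\{\rho\le r\}\cap B(y,L)|\lesssim rL^{d-1}$ for all $y$, $r$ and $L$, the Gaussian bound gives
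\[
\|\one_{\{\rho\le r\}}S(t)\|_1\lesssim r/\sqrt t.
\]
Thus $\kappa_1(A)\ge1$, and $\kappa_q(A)\ge1/q$ by concavity. So every $\gam\in(-1,p-1)$ satisfies the hypothesis of Theorem \ref{thm:abstract}, and the result follows from \eqref{eq:ident}.
\end{proof}

\end{document}
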